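\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\pivot}{\textsc{Pivot}}

\title{A Short Proof of the Parallel $(2.4+\epsilon)$-Approximation\\ for Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation clustering asks for a partition of a complete graph with $+$ and $-$ edge labels that contradicts as few labels as possible. Cao, Huang, and Su \cite{CHS24} showed that a $(2.4+\epsilon)$-approximation can be computed with $\tO(\epsilon^{-4})$ depth and $\tO(\epsilon^{-7}m^{1.5})$ work, where $m$ is the number of positive edges. Their proof needs a primal-dual solver for an implicit linear program, a parallel search for maximal edge-disjoint sets of open triangles, and a case analysis of piecewise polynomial inequalities.

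We give a short proof that needs none of these. After the vertices of very high degree are made singletons, the linear program is small enough to write down, and a one-line averaging iteration solves it. We then flip the labels at random and run \pivot. By charging the cost to the flips, we reduce the rounding analysis to one use of the AM--GM inequality. The bounds also improve, to $\tO(\epsilon^{-3})$ depth and $\tO(\epsilon^{-4}m^{1.5})$ work.
\end{abstract}

\section{Introduction}
An instance of correlation clustering \cite{BBC04} is a complete graph $G=(V,E^+\cup E^-)$ whose edges are labeled positive or negative. A partition of $V$ into clusters \emph{disagrees} with a positive edge that joins two clusters and with a negative edge that lies inside a cluster. Its \emph{cost} is the number of disagreements, and $\OPT(G)$ is the minimum cost. We write $n=|V|$ and $m=|E^+|$.

Sequentially, the \pivot{} algorithm of \cite{ACN08} has ratio $3$. Combined with a linear program (LP), it gives $2.5$ \cite{ACN08} and $2.06$ \cite{CMSY15}. Stronger relaxations go below $2$, and a recent preprint reaches $1.387$ \cite{GS26}.

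In the parallel setting, \pivot{} has polylogarithmic depth \cite{BFS12,FN20}. Cao, Huang, and Su \cite{CHS24} were the first to beat the ratio $3$ at such depth. Better ratios have since been obtained in the Massively Parallel Computation (MPC) model by local search \cite{CLP24}, and the stronger cluster LP can also be solved in that model \cite{CCL25}. Both of these works build on a preclustering theorem and on sampling procedures that reconstruct near-optimal clusters, so they do not give a shorter route to the theorem of \cite{CHS24}. Table~\ref{tab} compares the approaches.

\begin{table}[h]\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Ratio & Rounds & Method\\ \hline
\cite{FN20} & $3$ & $O(\log n)$ & \pivot\\ \hline
\cite{CHS24} & $2.4+\epsilon$ & $\tO(\epsilon^{-4})$ & implicit LP, triangle packing, \pivot\\ \hline
\cite{CLP24} & $1.876$ & $O(1)$ in MPC & preclustering, sampled local search\\ \hline
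This paper & $2.4+\epsilon$ & $\tO(\epsilon^{-3})$ & explicit LP, \pivot\\ \hline
\end{tabular}
\caption{Selected parallel algorithms for correlation clustering.}\label{tab}
\end{table}

We give a short proof of the main theorem of \cite{CHS24}, in a slightly stronger form.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1]$, a randomized parallel algorithm computes a $(2.4+\epsilon)$-approximation for correlation clustering with $\tO(\epsilon^{-3})$ depth and $\tO(\epsilon^{-4}m^{1.5})$ work.\footnote{The model is the CRCW PRAM. The ratio can be had in expectation or with high probability, and the resource bounds hold with high probability. The notation $\tO$ hides powers of $\log(n/\epsilon)$. Every fixed power of $\log(1/\epsilon)$ is $O(1/\epsilon)$, so the bounds $\tO(\epsilon^{-4})$ and $\tO(\epsilon^{-7}m^{1.5})$ of \cite[Theorem~1.1]{CHS24} follow even if only powers of $\log n$ may be hidden.}
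\end{theorem}

Run on one processor, the algorithm takes $\tO(\epsilon^{-4}m^{1.5})$ time. The MPC corollary of \cite{CHS24} also carries over (Appendix~\ref{sec:mpc}).

\begin{corollary}\label{cor:mpc}
In the MPC model with sublinear memory per machine, the same ratio is achieved in $\tO(\epsilon^{-3})$ rounds with $\tO(\epsilon^{-1}m^{1.5})$ total memory.
\end{corollary}

Apart from sorting and summation, the proof of Theorem~\ref{thm:main} uses one outside result, the depth bound for ordinary \pivot{} (Theorem~\ref{thm:fn}). The proof in \cite{CHS24} cites the same result.

\subsection{Technical Challenges}
A triangle is \emph{open} if exactly two of its edges are positive. Let $\cT$ be the set of open triangles. For a vector $z$ indexed by edges, let $z(T)$ be its sum over the three edges of $T$, and let $|z|=\sum_e z_e$. Like \cite{Vel22,CHS24}, we use the relaxation
\begin{equation}
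\text{minimize } |z|\quad\text{subject to}\quad z(T)\ge1\ \ \forall T\in\cT,\qquad z\ge0. \tag{P}\label{lp}
\end{equation}
We call its feasible solutions \emph{fractional covers} and write $\tau(G)$ for its optimum. Every clustering disagrees with some edge of each open triangle, so $\tau(G)\le\OPT(G)$. Two obstacles account for the length of the original proof.

\begin{enumerate}
\item The program can have $\Omega(m^2)$ constraints, as it does for a star. Therefore \cite{CHS24} solves it implicitly. Each iteration needs a maximal edge-disjoint set of short open triangles. This set is found by a search that doubles and resets its exploration rate, and the solution must be kept sparse throughout.
\item The rounding is analyzed by comparing two piecewise polynomial functions of three LP values. There are four sign patterns. Two are quoted from \cite{CMSY15}, and the other two split into further cases.
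\end{enumerate}

\subsection{Our Approach}
The theorem follows from three independent lemmas.

\paragraph{Making the LP Explicit.}
Our first observation is that \eqref{lp} need not be solved on the whole input. The excess constraints come from vertices of degree far above $\sqrt m$, and these can be made singletons at little cost.

\begin{lemma}\label{lem:degree}
Let $\delta\in(0,1]$. Let $G_0$ be the instance induced by the vertices with at most $4\sqrt m/\delta$ positive edges, and let $h$ be the number of positive edges of $G$ that are not in $G_0$. Then
\[h+\OPT(G_0)\le(1+2\delta)\,\OPT(G).\]
Moreover, $G_0$ has at most $4m^{1.5}/\delta$ open triangles, and they can be listed with $\tO(m^{1.5}/\delta)$ work and $\tO(1)$ depth.
\end{lemma}

The reduction itself is due to Cambus, Choo, Miikonen, and Uitto \cite{CCMU21}, who state it in terms of arboricity and use it to speed up \pivot. We reprove the case we need. Here it replaces both the triangle search and the sparsity argument of \cite{CHS24}.

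\paragraph{Solving the LP.}
Once its constraints are listed, \eqref{lp} is an ordinary covering program, and general parallel solvers apply \cite{LN93,AO15}. We do not rely on them, since with three variables per constraint a direct proof is short.

\begin{lemma}\label{lem:lp}
Let $\delta\in(0,1/10]$. Given the list of all $N$ open triangles of an instance $G$, a fractional cover $z$ with $|z|\le(1+5\delta)\tau(G)$ and at most $3N$ non-zero entries can be computed with $\tO(\delta^{-3}N)$ work and $\tO(\delta^{-3})$ depth.
\end{lemma}

The method is the Frank--Wolfe iteration \cite{FW56}, applied to an exponential penalty of the kind used in \cite{PST95,AK09,AO15}.

\paragraph{Rounding by Random Flips.}
We flip the label of each edge $e$ independently with probability $\min\{1,1.2z_e\}$ and run \pivot{} on the result.

\begin{lemma}\label{lem:round}
Given a fractional cover $z$ with $k$ non-zero entries, a clustering of expected cost at most $2.4|z|$ can be computed with $\tO(n+m+k)$ work and $\tO(1)$ depth.
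\end{lemma}

This statement is from \cite{CHS24}. So is the algorithm, except that negative edges are flipped there with probability $z_e$. Drawing the coins before pivoting was suggested in \cite{BCMT22}, and accounting by triangles goes back to \cite{ACN08,CMSY15}.

Our contribution is the analysis. Veldt \cite{Vel22} showed that flipping an \emph{integral} cover and then pivoting costs at most $2$ per flip in expectation; see \cite{AT26} for a refinement. We show that the same bound holds for the random flips, although they need not cover every open triangle. Because we charge to the flips that actually occur, every triangle that is not open is handled by inspection, and one quadratic inequality remains.

\subsection{Open Problems}
For fixed $\epsilon$, the factor $m^{1.5}$ comes only from the length of the triangle list. We do not know whether sampling that list can give near-linear work with an equally short proof. We also do not know whether \eqref{lp} can be rounded with a loss smaller than $2.4$.

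\section{Preliminaries}
The \pivot{} algorithm draws a uniformly random order $\pi$ of the vertices. While some vertex is unclustered, it picks the first such vertex as a \emph{pivot}, and forms a cluster from the pivot and its unclustered positive neighbors. By symmetry, given the earlier pivots, the next pivot is uniform among the unclustered vertices. The pivots form the greedy maximal independent set of the positive graph in the order $\pi$.

\begin{theorem}[\cite{FN20}]\label{thm:fn}
Order the vertices of a graph on at most $n$ vertices uniformly at random. In each round, select every remaining vertex that precedes all its remaining neighbors, and delete the selected vertices and their neighbors. This process selects the greedy maximal independent set, and with high probability it ends within $O(\log n)$ rounds.
\end{theorem}

\paragraph{Assumptions.}
The input is the list of positive edges. Vertices with no positive edge can be made singletons at no loss, so we assume that the input has $n\le2m$. As in \cite{CHS24}, an operation on real numbers, including $\exp$ and $\ln$, has unit cost.

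\section{A $(1+\epsilon)$-Approximation Algorithm for the Covering LP}
This section proves Lemma~\ref{lem:lp}. If $N=0$, we return $z=0$. Otherwise $\tau=\tau(G)$ satisfies $1\le\tau\le N$. Let $U$ be the set of edges that lie in open triangles, so $|U|\le3N$. All other edges get the value $0$. Set
\[
L=\ln\frac{4N^2}{\delta},\qquad \lambda=\frac L\delta,\qquad \eta=\frac{\delta}{9\lambda^2},\qquad R=\Big\lceil\frac{2L}{\eta}\Big\rceil=\lceil18\lambda^3\rceil .
\]
Algorithm~\ref{alg:lp} approximately minimizes, over the box $[0,1]^U$, the convex function
\[
\Phi(z)=|z|+\sum_{T\in\cT}y_T(z),\qquad\text{where}\quad y_T(z)=\frac{\delta}{N}\exp\big(\lambda(1-z(T))\big).
\]

\begin{algorithm}[ht]
\caption{Computing a fractional cover.}\label{alg:lp}
\begin{algorithmic}[1]
\State $z_e\gets1$ for all $e\in U$
\For{$R$ iterations}
\State $z\gets(1-\eta)z+\eta s$, where $s_e=1$ if $\lambda\sum_{T\ni e}y_T(z)>1$ and $s_e=0$ otherwise
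\EndFor
\State \Return $z/(1-\delta)$
\end{algorithmic}
\end{algorithm}

\subsection{Convergence}
\begin{lemma}\label{lem:conv}
When the loop ends, $\Phi(z)\le\frac{1+2\delta}{1-\delta}\,\tau$.
\end{lemma}
\begin{proof}
Let $z^*\in[0,1]^U$ be an optimal fractional cover. Then $\Phi(z^*)\le\tau+\delta\le(1+\delta)\tau$.

Consider one iteration, from $z$ to $z'=z+\eta(s-z)$. Both points lie in the box. Since $\partial\Phi/\partial z_e=1-\lambda\sum_{T\ni e}y_T(z)$, the vector $s$ minimizes $\langle\nabla\Phi(z),\cdot\rangle$ over the box. Together with convexity, this gives
\[
\langle\nabla\Phi(z),s-z\rangle\le\langle\nabla\Phi(z),z^*-z\rangle\le\Phi(z^*)-\Phi(z)\le(1+\delta)\tau-\Phi(z).
\]
The iteration multiplies each $y_T$ by $\exp(x)$, where $x=\lambda(z(T)-z'(T))$. As $|x|\le3\lambda\eta\le1$, we have $\exp(x)\le1+x+x^2\le1+x+\delta\eta$. Hence
\begin{align*}
\Phi(z')&\le\Phi(z)+\eta\langle\nabla\Phi(z),s-z\rangle+\delta\eta\sum_Ty_T(z)\\
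&\le\big(1-\eta(1-\delta)\big)\Phi(z)+\eta(1+\delta)\tau .
\end{align*}
With $B=\frac{1+\delta}{1-\delta}\tau$, this reads $\Phi(z')-B\le(1-\eta(1-\delta))(\Phi(z)-B)$. Initially $\Phi\le3N+\delta\le4N$. So after $R$ iterations,
\[\Phi(z)-B\le4N\exp(-\eta R/2)\le4N\exp(-L)\le\delta\le\delta\tau.\qedhere\]
\end{proof}

\subsection{Feasibility, Optimality, Work and Depth}
\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $z$ be the vector at the end of the loop. By Lemma~\ref{lem:conv}, each $T\in\cT$ has $y_T(z)\le\Phi(z)\le2N$. Therefore $\lambda(1-z(T))\le\ln(2N^2/\delta)\le\lambda\delta$, that is, $z(T)\ge1-\delta$. So the output is a fractional cover. Its value is at most
\[\frac{\Phi(z)}{1-\delta}\le\frac{1+2\delta}{(1-\delta)^2}\,\tau\le(1+5\delta)\tau,\]
where the last step uses $\delta\le1/10$. One initial sort groups the $3N$ edge--triangle incidences by edge. Each of the $R=\tO(\delta^{-3})$ iterations then evaluates the $y_T$ and sums them within the groups, with $O(N)$ work and $\tO(1)$ depth.
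\end{proof}

\section{A $2.4$-Approximation Rounding Algorithm}
This section proves Lemma~\ref{lem:round} using Algorithm~\ref{alg:round}.

\begin{algorithm}[ht]
\caption{Rounding a fractional cover $z$ of $G$.}\label{alg:round}
\begin{algorithmic}[1]
\State Flip the label of each edge $e$ independently with probability $q_e=\min\{1,1.2z_e\}$.
\State Run \pivot{} on the resulting instance $H$ and return its clustering.
\end{algorithmic}
\end{algorithm}

\subsection{Approximation Ratio}
Let $F_e$ be the indicator that $e$ is flipped. Let $D_e$ be the indicator that the output disagrees with the label of $e$ in $G$. Define the \emph{excess} of $e$ as
\[
X_e=D_e-2F_e=\begin{cases}-F_e&\text{if the output agrees with the label of $e$ in $H$,}\\ 1-3F_e&\text{otherwise.}\end{cases}
\]
We will show that the total excess has expectation at most $0$.

A pivot $w$ \emph{settles} the edge $uv$ if $u$ and $v$ are both unclustered when $w$ is picked, and at least one of them is put in the cluster of $w$. Each edge is settled exactly once. If $w\in\{u,v\}$, the output agrees with $H$ on $uv$, so $X_{uv}\le0$.

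Now let $T=\{u,v,w\}$ be any triangle, and let $A_{T,w}$ be the event that $w$ is picked while all of $T$ is unclustered. On this event, $w$ settles $uv$ unless $wu$ and $wv$ are both negative in $H$. If it settles $uv$, the output disagrees with $H$ on $uv$ exactly when $T$ is open in $H$. So on $A_{T,w}$, the excess that $w$ creates on $uv$ is
\[
g_{T,w}=\begin{cases}
0&\text{if $wu$ and $wv$ are both negative in $H$,}\\
1-3F_{uv}&\text{if $T$ is open in $H$,}\\
-F_{uv}&\text{otherwise.}
\end{cases}
\]
This formula depends only on the three flips inside $T$, and we take it as the definition of $g_{T,w}$ whether or not $A_{T,w}$ occurs. Put $g_T=g_{T,u}+g_{T,v}+g_{T,w}$.

\begin{lemma}\label{lem:sum}
There are numbers $p_T\ge0$ such that $\E\big[\sum_eX_e\big]\le\sum_Tp_T\,\E[g_T]$, where $T$ ranges over all triangles.
\end{lemma}
\begin{proof}
Dropping the edges that are settled by one of their own endpoints gives
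\[\sum_eX_e\le\sum_T\sum_{w\in T}\mathbf 1[A_{T,w}]\,g_{T,w}.\]
\pivot{} reads only the labels of edges at a pivot. So it reads no label inside $T$ before some vertex of $T$ is picked or clustered, and at that moment $A_{T,w}$ is decided. Thus $A_{T,w}$ depends only on $\pi$ and on the flips outside $T$, and it is independent of $g_{T,w}$. Each pivot is uniform among the unclustered vertices, so $\Pr[A_{T,w}]$ has the same value $p_T$ for all three $w\in T$. Taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:tri}
Every triangle $T$ satisfies $\E[g_T]\le0$.
\end{lemma}
\begin{proof}
If $T$ is open in $H$ and has $j$ flipped edges, then $g_T=3-3j$. If $T$ is not open in $H$, then $g_T\le0$. So $g_T$ can be positive only when $T$ is open in $G$ and none of its edges is flipped. We may therefore assume that $T$ is open in $G$ and that its three flip probabilities are less than $1$. Call them $a,b$ for the positive edges and $c$ for the negative edge. Then $a+b+c=1.2\,z(T)\ge6/5$.

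Let $I$ and $J$ be the indicators that the two positive edges are \emph{not} flipped, and let $F$ be the indicator that the negative edge is flipped. The definition of $g_T$ gives the following values.
\begin{center}
\begin{tabular}{c|c|l|c}
$I+J$ & $F$ & $T$ in $H$ & $g_T$\\ \hline
$2$&$0$&open, no flips&$3$\\
$2$&$1$&three positive edges, one flip&$-1$\\
$1$&$0$&one positive edge, one flip&$-1$\\
$1$&$1$&open, two flips&$-3$\\
$0$&$0$ or $1$&not open&$\le0$
\end{tabular}
\end{center}
In every row, $g_T\le5IJ-(1+2F)(I+J)$. By independence and the AM--GM inequality $(1-a)(1-b)\le(2-a-b)^2/4$,
\[
\E[g_T]\le5(1-a)(1-b)-(1+2c)(2-a-b)\le\frac{2-a-b}{4}\,(6-5a-5b-8c)\le0.\qedhere
\]
\end{proof}

\subsection{The Parallel Rounding Algorithm}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Lemmas~\ref{lem:sum} and~\ref{lem:tri}, the expected cost is $\E[\sum_eD_e]\le2\sum_eq_e\le2.4|z|$.

Only the $k$ edges with $z_e>0$ can be flipped. So $H$ has at most $m+k$ positive edges, and their list can be built by sorting. We compute all the pivots with the process of Theorem~\ref{thm:fn}. Each of its $O(\log n)$ rounds takes $\tO(n+m+k)$ work and $\tO(1)$ depth. Afterwards, each non-pivot joins its $\pi$-first positive neighbor in $H$ among the pivots. This is exactly the clustering of \pivot.
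\end{proof}

\section{Reducing the Number of Open Triangles}
\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $\Delta=4\sqrt m/\delta$, and call a vertex \emph{heavy} if it has more than $\Delta$ positive edges. Fix an optimal clustering of $G$. Its cost is at most $m$, the cost of making every vertex a singleton. So each of its clusters $C$ contains at most $m$ negative edges and at most $m$ positive edges. Hence $\binom{|C|}2\le2m$, and $|C|-1\le2\sqrt m$.

A heavy vertex $v$ thus has at most $2\sqrt m$ positive edges inside its cluster, and at least $\Delta-2\sqrt m\ge2\sqrt m/\delta$ positive edges leaving it. The number inside is therefore at most $\delta$ times the number of disagreements at $v$. Each disagreement has two endpoints, so making all heavy vertices singletons adds at most $2\delta\,\OPT(G)$ to the cost. The new clustering pays $h$ on the edges at heavy vertices and at least $\OPT(G_0)$ on the rest. This proves the inequality.

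Let $d(w)\le\Delta$ be the positive degree of $w$ in $G_0$. The number of paths $u,w,v$ of two positive edges in $G_0$ is
\[\sum_w\binom{d(w)}2\le\frac\Delta2\sum_wd(w)\le m\Delta=4m^{1.5}/\delta.\]
Each open triangle contains exactly one such path. We enumerate the paths in parallel and keep those with $uv\notin E^+$, using binary search in the sorted edge list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\epsilon/20$. Make the heavy vertices singletons and list the $N\le4m^{1.5}/\delta$ open triangles of $G_0$ (Lemma~\ref{lem:degree}). Compute a fractional cover of $G_0$ (Lemma~\ref{lem:lp}) and round it to a clustering of $G_0$ (Lemma~\ref{lem:round}). Since $\tau(G_0)\le\OPT(G_0)$, the expected total cost is at most
\[
h+2.4(1+5\delta)\OPT(G_0)\le2.4(1+5\delta)(1+2\delta)\OPT(G)\le(2.4+\epsilon)\OPT(G).
\]
Listing and rounding take $\tO(\epsilon^{-1}m^{1.5})$ work and $\tO(1)$ depth. Solving the LP takes $\tO(\epsilon^{-3}N)=\tO(\epsilon^{-4}m^{1.5})$ work and $\tO(\epsilon^{-3})$ depth.

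To obtain the ratio with high probability, use $\epsilon/2$ in place of $\epsilon$. By Markov's inequality, one rounding then costs at most $(2.4+\epsilon)\OPT(G)$ with probability $\Omega(\epsilon)$. Run $O(\epsilon^{-1}\log n)$ independent roundings in parallel and keep the cheapest. Each cost is computed from the cluster sizes and the positive edges with $\tO(m)$ work, so the bounds are unchanged.
\end{proof}

\appendix
\section{Implementation in the MPC Model}\label{sec:mpc}
\begin{proof}[Proof of Corollary~\ref{cor:mpc}]
Let each machine have $O(n^\gamma)$ words of memory, for a constant $\gamma\in(0,1)$. For $K\le n^{O(1)}$, sorting $K$ records and computing prefix sums over them take $O(1/\gamma)$ rounds and $\tO(K)$ total memory, with high probability \cite{GSZ11}. These primitives let us group records by a key, take a sum or minimum within each group, and copy a value to all members of a group.

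We keep $O(1)$ records for each vertex, each positive edge, and each path of two positive edges in $G_0$. This is $O(\epsilon^{-1}m^{1.5})$ records in all. Listing the triangles, one iteration of Algorithm~\ref{alg:lp}, building $H$, one round of Theorem~\ref{thm:fn}, and the final assignment to pivots each take $O(1)$ such operations. The total is $\tO(\epsilon^{-3})$ rounds. If several roundings are wanted, they can be run one after another within the same bounds.
\end{proof}

\end{document}
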